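\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,microtype}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\hy}{\hat y}
\newcommand{\hg}{\hat g}
\newcommand{\hga}{\hat\gamma}
\newcommand{\hK}{\hat K}
\newcommand{\hJ}{\hat J}
\DeclareMathOperator{\diver}{div}
\title{Uniqueness of bound states with any number of nodes\\
for the Born--Infeld, $m$-Laplace and related equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the quasilinear scalar field equation
\[
 -\diver\!\left(a(|\nabla u|)\frac{\nabla u}{|\nabla u|}\right)=f(u)
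 \qquad\text{in }\R^N,\quad N\ge2,
\]
has, up to sign, at most one radial bound state with a given number of
nodes. The operator may be the Born--Infeld operator, the $m$-Laplacian
for any $m>1$, or a sum of $m$-Laplacians with $m\ge2$. The admissible
nonlinearities include $|u|^{p-2}u-\omega|u|^{q-2}u$ for all $1<q<p$ and
$\omega>0$. This proves the uniqueness part of the Berestycki--Lions
conjecture for these operators. For the Born--Infeld equation with
positive mass and any power $p>2$, we obtain exactly one bound state for
each number of nodes, up to sign, and each is radially nondegenerate. The
positive decaying solution is unique up to translation, and its
linearized kernel comes only from translations. The proof shows that the
energy at a fixed height increases with the central value.
\end{abstract}

\section{Introduction and main results}
Let $N\ge2$, $p>2$, and $\omega>0$. Our main example is the Born--Infeld
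equation with positive mass,
\begin{equation}\label{eq:BI}
 -\diver\!\left(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\right)+\omega u
 =|u|^{p-2}u\quad\text{in }\R^N .
\end{equation}
We treat it as a special case of
\begin{equation}\label{eq:pde}
 -\diver\!\left(a(|\nabla u|)\frac{\nabla u}{|\nabla u|}\right)=f(u)
 \quad\text{in }\R^N .
\end{equation}
Put $F(s)=\int_0^sf$. The following two conditions are assumed throughout.
\begin{itemize}
\item[(A)] For some $t_*\in(0,\infty]$, the function $a$ is a
homeomorphism of $[0,t_*)$ onto $[0,\infty)$ and is $C^2$ on $(0,t_*)$.
The quotient $ta'(t)/a(t)$ is either a positive constant or a
nondecreasing function with values in $[1,\infty)$.
\item[(F)] The function $f$ is continuous and odd. There is $\beta>0$ such
that $F<0$ on $(0,\beta)$ and $F(\beta)=0$. On $[\beta,\infty)$, $f$ is
positive and $C^1$, and $sf'(s)/f(s)$ is nonnegative and nonincreasing.
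\end{itemize}
For the Born--Infeld operator, $ta'/a=1/(1-t^2)$. Condition (A) also holds
for the $m$-Laplacian $\Delta_m$ with $m>1$, and for finite sums
$\sum c_i\Delta_{m_i}$ with $c_i>0$ and $m_i\ge2$. Such sums include the
Taylor approximations of the Born--Infeld operator; see \cite{pw}.
Condition (F) holds for $f(s)=|s|^{p-2}s-\omega|s|^{q-2}s$ whenever
$1<q<p$, since
\[
 \frac{sf'(s)}{f(s)}=p-1+\frac{\omega(p-q)}{s^{p-q}-\omega}
 \qquad(s\ge\beta).
\]

A \emph{bound state} is a nonzero radial distributional solution
$u\in C^1(\R^N)$ of \eqref{eq:pde} such that $|\nabla u|<t_*$ and $u\to0$
at infinity. It may have compact support. A \emph{node} is a radius at
which $u$ changes sign.

Azzollini \cite{azz} obtained positive solutions of \eqref{eq:BI} by
shooting, and Mederski and Pomponio \cite{mp} treated general
nonlinearities variationally. Byeon, Ikoma, Malchiodi and Mari
\cite{bimm} found infinitely many radial solutions. Bieganowski, Ikoma
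and Mederski \cite{bim} showed that least energy solutions exist and have
constant sign, and Mederski and Zeng \cite{mz} showed that they are radial
up to translation. For the zero-mass equation, with $\omega=0$, $N\ge3$
and $p>2N/(N-2)$, Luo \cite{luo} recently proved uniqueness and
nondegeneracy of the positive ground state. That paper is our starting
point. Its identities use the homogeneity of the nonlinearity, which is
lost when $\omega>0$.

For $-\Delta u+u=u^{p-1}$, uniqueness of the positive bound state is due
to Coffman \cite{cof} in the three-dimensional cubic case and to Kwong
\cite{kw} in general. For positive solutions of quasilinear equations we
refer to Franchi, Lanconelli and Serrin \cite{fls}, Pucci and Serrin
\cite{ps}, Serrin and Tang \cite{st}, and Pucci, Zhang and Zhong
\cite{pzz}. The first two papers allow nonhomogeneous operators, under
conditions of sublinear and subcritical type respectively. The last two
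concern $\Delta_m$. The monotonicity of $sf'/f$ in (F) is the condition of
\cite{st}.

Berestycki and Lions \cite{bl} conjectured that, for suitable $f$, a bound
state is determined up to sign by its number of nodes. Partial results
were obtained in \cite{cgy,awy,cls}. Tang \cite{tang} proved the
conjecture for $-\Delta u+u=|u|^{p-2}u$ with $N\ge3$. Logarithmic,
double-power and cubic nonlinearities have since been treated in
\cite{lsz,gjl,chw,cw}. These works concern the Laplacian. We prove the
corresponding statement for all operators satisfying (A).

\begin{theorem}[Uniqueness]\label{th:uniq}
Let $N\ge2$, and assume {\rm(A)} and {\rm(F)}. For every integer $k\ge0$,
equation \eqref{eq:pde} has at most one bound state with $u(0)>0$ and
exactly $k$ nodes.
\end{theorem}

\begin{theorem}[Classification]\label{th:class}
Let $N\ge2$, $p>2$, and $\omega>0$. For every $k\ge0$, equation
\eqref{eq:BI} has exactly one bound state $Q_k$ with $Q_k(0)>0$ and $k$
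nodes. Every bound state is one of the functions $\pm Q_k$, and
$Q_0(0)<Q_1(0)<\cdots$. Every positive $C^2$ solution with $|\nabla u|<1$
that tends to zero at infinity is a translate of $Q_0$.
\end{theorem}

With $f(s)=|s|^{p-2}s-\omega s$, the linearization of \eqref{eq:BI} at
$Q_k$ is
\[
 L_kw=-\diver\!\left(\frac{\nabla w}{(1-|\nabla Q_k|^2)^{1/2}}
 +\frac{(\nabla Q_k\cdot\nabla w)\nabla Q_k}{(1-|\nabla Q_k|^2)^{3/2}}\right)
 -f'(Q_k)w .
\]

\begin{theorem}[Nondegeneracy]\label{th:nond}
For every $k\ge0$, the restriction of $L_k$ to radial functions in
$H^1(\R^N)$ has trivial kernel and Morse index $k+1$. Moreover,
\[
 \ker_{H^1(\R^N)}L_0
 =\operatorname{span}\{\partial_{x_1}Q_0,\ldots,\partial_{x_N}Q_0\}.
\]
\end{theorem}

For $k=0$, Theorem~\ref{th:uniq} overlaps with \cite{fls,ps,st,pzz}, but
it needs neither homogeneity of the operator nor subcritical growth. For
$k\ge1$, we know of no earlier uniqueness theorem for \eqref{eq:BI}, nor
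of one for $\Delta_m$, $m\ne2$, covering the full range of powers. We
claim nothing new for the Laplacian. The monotonicity of $sf'/f$ cannot
simply be dropped, even for the Laplacian and $k=0$; see \cite{ddg}. Our
hypotheses do not include the zero-mass case of \cite{luo}.

The main difficulty is that a nonhomogeneous operator has no single
critical exponent. For large $p$, equation \eqref{eq:BI} is supercritical
where the gradient is small and subcritical where it is close to one. A
nodal solution can pass between the two regimes in every oscillation. The
usual Pohozaev functions then have no fixed sign, and rescaling produces
error terms of both signs.

For Theorem~\ref{th:uniq}, we differentiate with respect to
$\alpha=u(0)$ while keeping the height $u$ fixed. Let $B$ be $r^N$ times
the derivative of the radial energy. We construct a second linear form $Z$
in the variation such that $(B,Z)$ satisfies a cooperative system, and
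deduce that $B>0$. Three devices handle the nonhomogeneity. We truncate
the coefficients of $Z$ at the boundary of the subcritical regime. Near an
extremum of $u$, we add a term that compares solutions at equal gradients.
Where $F(u)<0$, we replace the flux by the flux that would give the same
energy with $F=0$. The system may still fail to be cooperative on one
interval between two extrema. The loss there is recovered at the opposite
heights. Once $B>0$ is known, the central values that give more than $k$
zeros form a half-line, and a bound state with $k$ nodes can only start at
its endpoint.

Several ingredients come from earlier work. Comparison at equal heights
where $F\le0$ is due to Peletier and Serrin \cite{pels}, and to \cite{fls}
for general operators. The weight $F/f$ was used by Erbe and Tang
\cite{et} and in \cite{ps,st}. The monotonicity of $-ru'/u$ is central in
\cite{kw}. The induction over monotonicity intervals and the comparison of
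opposite heights follow Tang \cite{tang}. For the Laplacian, $B$ is one of
his auxiliary functions, and the untruncated form of $Z$ corresponds to
his comparison and bridging functions.

\section{Radial solutions}\label{sec:radial}
\subsection{The initial value problem}
Set $n=N-1$ and $\nu=n/N$. Let $g$ be the odd extension of $a^{-1}$, and
let $G(y)=\int_0^yg$. For $y\ne0$ and $|s|\ge\beta$, define the even
functions
\[
 K(y)=\frac{yg'(y)}{g(y)},\qquad \gamma(y)=\frac{G(y)}{yg(y)},\qquad
 P(s)=\frac{sf'(s)}{f(s)},\qquad h(s)=\frac{F(s)}{sf(s)} .
\]
By (A), $K$ is $C^1$, positive and nonincreasing on $(0,\infty)$, and
either $K\le1$ or $K$ is constant. In the second case $\gamma=1/(1+K)$.

\begin{lemma}\label{lem:elem}
For $y>0$ and $s\ge\beta$,
\[
 y\gamma'=1-(1+K)\gamma\ge0,\qquad sh'=1-(1+P)h>0,\qquad
 0\le h\le1-\beta/s .
\]
If $K\le1$, then $\gamma\ge1/2$.
\end{lemma}

\begin{proof}
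The identities follow by differentiation. For the inequalities, write
\[
 \gamma(y)=\int_0^1\frac{g(ty)}{g(y)}\,dt,\qquad
 h(s)=\int_{\beta/s}^1\frac{f(ts)}{f(s)}\,dt .
\]
Since $K$ and $P$ are nonincreasing, the integrands are at most $t^{K(y)}$
and $t^{P(s)}\le1$. If $K\le1$, the first integrand is at least $t$.
\end{proof}

The radial form of \eqref{eq:pde} is
\begin{equation}\label{eq:sys}
 u'=-g(y),\qquad y'=f(u)-\frac nr\,y,\qquad u(0)=\alpha,\quad y(0)=0 .
\end{equation}
Along a solution, $g,G,K,\gamma$ are evaluated at $y$, and $f,F,P,h$ at
$u$. A prime on one of these functions refers to its own argument. The
energy $E=G+F$ satisfies
\begin{equation}\label{eq:E}
 E'=-\frac nr\,yg\le0 .
\end{equation}
For a bound state, $G(y)\to E(\infty)$. Thus $|u'|$ has a limit, which
must be zero, and $E(\infty)=0$. If $E$ vanishes at some radius, then
$u=0$ from that radius on. In particular $E(0)>0$, so $|u(0)|>\beta$. It
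therefore suffices to study \eqref{eq:sys} for $\alpha>\beta$, as long as
$E>0$.

\begin{lemma}\label{lem:ivp}
For $\alpha>\beta$, problem \eqref{eq:sys} has a unique solution on a
maximal interval $[0,T_\alpha)$ on which $E>0$. The set
$\{(r,\alpha):0<r<T_\alpha\}$ is open, and $(u,y)$ is $C^1$ on it.
Moreover, $E\to0$ as $r\uparrow T_\alpha$.
\end{lemma}

\begin{proof}
Near the origin, \eqref{eq:sys} is equivalent to
\[
 u(r)=\alpha-\int_0^rg\Bigl(s\int_0^1t^nf(u(st))\,dt\Bigr)ds .
\]
For $x$ near $f(\alpha)/N>0$, the map $x\mapsto g(sx)$ has derivative
$K(sx)g(sx)/x$, which tends uniformly to zero with $s$. The contraction
and implicit function theorems give a unique local solution in the space
of continuous functions, with $C^1$ dependence on $\alpha$.

Near a point with $r>0$ and $y\ne0$, take $u$ as the independent variable.
At a point with $y=0$ we have $F(u)=E>0$, so $|u|>\beta$ and
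$y'=f(u)\ne0$. There we take $y$ as the independent variable. In both
cases the new system is continuous in the independent variable and $C^1$
in the unknowns. This gives uniqueness and $C^1$ dependence.

The solution is bounded by \eqref{eq:E}. If $T_\alpha<\infty$, maximality
gives $E\to0$. Suppose that $T_\alpha=\infty$ and $E(\infty)>0$. For large
$r$, the inequality $G\le E(\infty)/2$ implies $|u|>\beta$ and
$|y'|\ge f(\beta)/2$. Hence every distant interval of a suitable fixed
length contains a point where $G\ge E(\infty)/2$. Since $y'$ is bounded,
the integral of $yg$ over such an interval has a positive lower bound.
Then $E'$ is not integrable, a contradiction.
\end{proof}

\subsection{Monotonicity along an arc}
An \emph{arc} is a component $(c,c')$ of
$\{r\in(0,T_\alpha):y(r)\ne0\}$. Since $f$ and $g$ are odd, we always
normalize the arc under consideration so that $u(c)>\beta$. Then $y>0$ and
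$u$ decreases on it. If $c'<T_\alpha$, then $f(u(c'))=y'(c')<0$, and
\eqref{eq:E} gives
\[
 -u(c)<u(c')<-\beta .
\]
Such an arc contains exactly one zero of $u$. We call an arc
\emph{complete} if $\inf u\le0$ on it. A bound state has finitely many
arcs, and all are complete. If it has $k$ nodes, it has $k+1$ arcs.

On a complete arc, let $r_s^-$ and $r_s^+$ be the radii in $[c,c']$ at
which $u=s$ and $u=-s$, when they exist. Write $b=r_\beta^-$ and
$b'=r_\beta^+$. Suppose that $s=\beta$, or that $c'<T_\alpha$ and
$\beta<s\le|u(c')|$. The \emph{well} $V_s$ is the part of the arc where
$|u|\le s$. There $F(u)\le F(s)<E$, so we can define $y_s\in(0,y]$ and
$\Gamma_s>0$ by
\[
 G(y_s)=E-F(s),\qquad \Gamma_s=\frac{rG(y_s)}{y_s}.
\]
When $s$ is clear, we write $\hy=y_s$, and a hat denotes evaluation at
$\hy$. Thus $\Gamma_s=r\hga\hg$. Put
\[
 A=y/\hy\ge1,\qquad S=\hg/g\le1 .
\]
By \eqref{eq:E}, $\hy$ and $\hga$ are nonincreasing in $r$, and
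\begin{equation}\label{eq:well}
 \begin{aligned}
 (r^n\hy)'&=-nr^{n-1}\hy\,\frac{A-S}{S}\le0,\\
 \Gamma_s'&=g\,\bigl(\hga S-n(1-\hga)A\bigr)\le-g\,(n-N\hga).
 \end{aligned}
\end{equation}

We also use the quotients
\[
 \theta=\frac{rg}{u},\qquad \tau=\frac{rf}{y},\qquad
 \sigma=n-\tau=-\frac{ry'}{y}.
\]
On $(c,b]$ they satisfy
\begin{equation}\label{eq:theta}
 r\theta'=\theta(1+\theta-K\sigma),\qquad
 r\sigma'=\tau(P\theta-1-\sigma),\qquad \theta\,uf=\tau\,yg .
\end{equation}

\begin{lemma}\label{lem:arc}
On a complete arc, the following statements hold on $(c,b]$.
\begin{itemize}
\item[\rm(i)] The function $\theta$ is nondecreasing.
\item[\rm(ii)] $M:=(1+\theta)E-n(1-\gamma)yg\ge0$ and
$\Omega:=\gamma-h\sigma/\theta>0$.
\item[\rm(iii)] There is $e\in[c,b]$ such that $\sigma<-1$ on $(c,e)$ and
$\sigma\ge-1$ on $(e,b]$. We have $e=c$ exactly when $c=0$. On $(c,e)$,
$\Omega\ge\gamma(y(e))$.
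\end{itemize}
\end{lemma}

\begin{proof}
Step 1. We define $e$ and obtain a bound at $b$.

The function $r^Nf-Nr^ny=-r^ny(1+\sigma)$ has derivative $-r^Nf'g\le0$. It
vanishes at $c$ if $c=0$ and is positive there otherwise. This gives $e$.
Next, integrate the inequality for $\Gamma_\beta'$ in \eqref{eq:well} over
the heights $0<u<\beta$. Since $\hga\le\gamma(y(b))$ and
$\Gamma_\beta>0$, we obtain
\begin{equation}\label{eq:exit}
 \gamma\theta\ge n-N\gamma\quad\text{at }r=b,
 \qquad\text{that is,}\qquad M(b)\ge0 .
\end{equation}

\medskip\noindent
Step 2. We prove (i).

Near $c$ we have $\sigma<0$, so $\theta'>0$. As long as $\theta$ is
nondecreasing,
\begin{equation}\label{eq:Ptheta}
 P\theta\ge1+\sigma .
\end{equation}
Indeed, $P\theta$ is then nondecreasing. By \eqref{eq:theta},
$P\theta-1-\sigma$ increases wherever it is negative, and its lower limit
at $c$ is nonnegative.

Suppose that $\theta'$ has a first zero $r_1<b$. Let
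$u_1,y_1,K_1,P_1$ be the values at $r_1$, and put
\[
 \gamma_1=\frac1{1+K_1},\qquad h_1=\frac1{1+P_1},\qquad d=n-N\gamma_1,
\]
\[
 \mathcal P=r^N(\gamma_1yg+h_1uf)-d\,r^nyu
 =r^nyu\,(\gamma_1\theta+h_1\tau-d).
\]
At $r_1$ we have $K_1\sigma=1+\theta$ and $P_1\theta\ge1+\sigma$. Hence
$\sigma>0$ and $K_1P_1>1$, and
\begin{equation}\label{eq:Pneg}
 \mathcal P(r_1)=r^nyu\,\tau\,(\gamma_1+h_1-1)<0 .
\end{equation}

Assume first that $Nh_1\ge d$. The function
$\Phi(y)=\gamma_1\int_{y_1}^y(K-K_1)g$ is nonpositive for $y\ge0$, because
$K$ is nonincreasing. Differentiation and the last identity in
\eqref{eq:theta} give
\[
 \bigl(\mathcal P-r^N\Phi(y)\bigr)'
 =-Nr^n\Phi(y)+r^n\bigl(Nh_1-d+h_1\theta(P_1-P)\bigr)uf\ge0
 \quad\text{on }(c,r_1).
\]
Since $\mathcal P-r^N\Phi\ge0$ at $c$, this contradicts \eqref{eq:Pneg}.

Now assume that $Nh_1<d$. We claim that $\gamma\le\gamma_1$ on $[r_1,b]$.
This is clear if $K$ is constant. If $K\le1$, it suffices to prove
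$y\le y_1$. Since $y'(r_1)<0$, there would otherwise be a first
$r_2\in(r_1,b]$ with $y(r_2)=y_1$, and then $\tau(r_2)\ge n>\tau(r_1)$. On
$[r_1,r_2]$, Step 1 gives $\sigma\ge-1$, so $y_1r/r_2\le y\le y_1$. Since
$K\le1$, it follows that $g\ge g(y_1)r/r_2$. With $L=r_2/r_1$,
\[
 \log\frac{f(u_1)}{f(u(r_2))}\ge\frac{P_1}{u_1}\int_{r_1}^{r_2}g\,dr
 \ge P_1\theta(r_1)\,\frac{L-L^{-1}}2\ge\log L .
\]
This says that $\tau(r_2)\le\tau(r_1)$, and the claim follows. We also
have $h<h_1$ on $[r_1,b]$. Therefore $\mathcal P_0=r^NE-d\,r^nyu$
satisfies
\[
 \mathcal P_0(r_1)\le\mathcal P(r_1)<0,\qquad
 \mathcal P_0'=r^n\bigl(N(\gamma-\gamma_1)yg+(Nh-d)uf\bigr)\le0 .
\]
But $\mathcal P_0(b)=r^nyu(\gamma\theta-d)\ge0$ by \eqref{eq:exit}. This
proves (i), and also \eqref{eq:Ptheta} on $(c,b]$.

\medskip\noindent
Step 3. We prove the bounds for $M$ and $\Omega$.

Equations \eqref{eq:E} and \eqref{eq:theta} give
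$M'=(\theta E-nyg)\,\theta'/\theta$. Where $M<0$ we have $\theta E<nyg$,
so $M'\le0$. Since $M(b)\ge0$, it follows that $M\ge0$.

We have $yg\,\Omega=E-nh\,yg/\theta$. Suppose that $\Omega\le0$ at some
point. Then $\gamma\theta\le h\sigma$, and $M\ge0$ gives
$(1-\gamma)\theta\le h(1+\theta)$. Adding these inequalities and using
\eqref{eq:Ptheta}, we get $\theta\le h(1+P)\theta$. This contradicts
Lemma~\ref{lem:elem}.

Finally, differentiate $r^Nyg\,\Omega=r^NE-nr^nyF/f$. On $(c,e)$ we obtain
\[
 r\Omega'=N\gamma+\frac{h\tau}\theta-nhP-\bigl(N-(1+K)\sigma\bigr)\Omega
 \le N\gamma+\frac{h\tau}\theta-N\Omega=\frac{nh(1+\sigma)}\theta\le0 .
\]
Hence $\Omega\ge\Omega(e)\ge\gamma(y(e))$ there.
\end{proof}

\section{Dependence on the central value}\label{sec:var}
\subsection{The linearized equation at a fixed height}
Let $\eta=\partial_\alpha u$ and $j=r^n\partial_\alpha y$. On an arc, put
$\rho=\eta/g$. The operator $\DD=\partial_\alpha+\rho\,\partial_r$
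differentiates in $\alpha$ at a fixed value of $u$. Define
\[
 X=r^n\rho,\qquad J=\DD(r^ny)=j+fX,\qquad
 B=r^N\DD E=r(gj+r^ny'\eta).
\]
The last expression shows that $B$ is continuous across the zeros of $y$.
It is also unchanged when the signs of $u,y,\eta,j$ are reversed.

We have $\DD y=B/(r^Ng)$. Since $\DD$ commutes with $d/du$, the functions
$w$ used below satisfy $(\DD w)'=g\,\DD(w'/g)$. Taking $w=r$, $r^N/N$,
$r^ny$ and $E$, we find
\begin{equation}\label{eq:lin}
 \begin{gathered}
 \rho'=-\frac{KB}{r^Nyg},\qquad X'=\frac{nX}r-\frac{KB}{ryg},\qquad
 J'=fX',\qquad B'=gJ,\\
 rgJ=B+nygX,\qquad rgj=B+\sigma ygX .
 \end{gathered}
\end{equation}
Together with Lemma~\ref{lem:elem}, these identities give
\begin{equation}\label{eq:EX}
 (EX)'=(\gamma-1)gJ+\frac{y\gamma'}rB+FX' .
\end{equation}
Where $|u|>\beta$ and $y'\ne0$, put
$Y=(1+1/\sigma)B=B-r^ny\eta-ygj/y'$. Using $\eta'=-g'j/r^n$ and
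$j'=r^nf'\eta$, we obtain
\begin{equation}\label{eq:Y}
 Y'=-yg\Bigl(\frac j{y'}\Bigr)'
 =-\frac{yg}{r\,y'^2}\Bigl(f'B+n\Bigl(1+\frac1\sigma\Bigr)jy'\Bigr).
\end{equation}

The aim of this section is the following result.

\begin{proposition}\label{prop:main}
Let $\alpha>\beta$ and $k\ge0$. Suppose that the $(k+1)$st arc exists and
is complete. Then $B>0$ for all $r>0$ up to the beginning of this arc, and
on the part of this arc where $u\ge0$. On the part where $0\le u\le\beta$,
with $\hy=y_\beta$,
\begin{equation}\label{eq:last}
 \max\{1-\hga,\,1/N\}\,B+EX>0 .
\end{equation}
\end{proposition}

We first study the variation in a well $V_s$. Put
\[
 \xi=\DD\log\hy=\frac B{r^N\hy\hg},\qquad \hJ=\DD(r^n\hy),\qquad
 W=-\frac{n\rho}{r\xi}\quad(\text{if }B\ne0).
\]
Then $\DD\log y=S\xi/A$, so
\begin{equation}\label{eq:DA}
 \DD A=-(A-S)\xi,\qquad \DD S=S\Bigl(\hK-\frac{KS}A\Bigr)\xi .
\end{equation}
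We have $r\hg\hJ=(1-W)B$ and $r\hg J=(S-AW)B$. Applying $\DD$ to the first
identity in \eqref{eq:well}, divided by $g$, gives
\begin{equation}\label{eq:hJ}
 \hJ'=\frac{ngB}{(r\hg)^2}\,\Pi,\qquad
 \Pi=\Bigl(1-\frac1n\Bigr)W(A-S)+A\hK-\frac{KS^2}A .
\end{equation}
Since $K\le\hK$, we have $\Pi\ge0$ whenever $W\ge0$.

\begin{lemma}\label{lem:sep}
If $B>0$ and $\rho\ge0$ at $r_s^-$, then $\xi$ is positive and increasing
on $V_s$. In particular, $B>0$ on $V_s$.
\end{lemma}

\begin{proof}
Let $\psi=\rho+r\hK\xi$. Both $\xi$ and $\psi$ are positive at $r_s^-$. By
\eqref{eq:well} and \eqref{eq:lin},
\[
 \xi'=\frac{nA}{r^2S}\,\psi+\frac{n(A-S)}{rS}\,\xi,\qquad
 \psi'=\Bigl(\hK-\frac{KS}A+r\frac{d\hK}{dr}\Bigr)\xi+r\hK\xi' .
\]
Here $d\hK/dr\ge0$. Thus both functions increase as long as they are
positive.
\end{proof}

\subsection{The comparison function}
We keep the hypotheses of Proposition~\ref{prop:main}. The first $k+1$
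arcs are complete. We call the $(k+1)$st the \emph{last arc}, and consider
it only where $u\ge0$. From now on, hats refer to the well $V_\beta$. Put
\[
 \gamma_0=\min\{1/2,\inf\gamma\},\qquad h_0=1-\gamma_0/\nu\ge0 .
\]
By Lemma~\ref{lem:elem}, either $\gamma_0=1/2$ or $\gamma\equiv\gamma_0$.

Fix one of the arcs. On the last arc, let $\ell=\beta$. On any other arc,
define $\ell\in[\beta,|u(c')|]$ by $h(\ell)=\min\{h(u(c')),h_0\}$, and let
$e'$ be the radius of Lemma~\ref{lem:arc}(iii) for the next arc. Then
$G(y(e'))\le E(e')<E(b')=G(y(b'))$. Hence the function
\[
 \tilde y=
 \begin{cases}
 y(e)&\text{on }[c,e],\\
 y&\text{on }[e,b],\\
 \hy&\text{on }V_\beta,\\
 \max\{y,|y(e')|\}&\text{on }[b',c']
 \end{cases}
\]
is continuous. Outside $V_\beta$ we have $\tilde y\ge y$. Define
\begin{equation}\label{eq:par}
 \begin{gathered}
 H=\min\{h(\max\{|u|,\ell\}),\,h_0\},\qquad \gamma_*=\nu(1-H),\\
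 \mu=\min\{\gamma(\tilde y),\gamma_*\},\qquad \lambda=1-H-\mu .
 \end{gathered}
\end{equation}
These definitions have the following consequences.
\begin{itemize}
\item[(a)] The function $H$ is nonincreasing in $r$, and $H=h(\ell)$ for
$r\ge r_\ell^-$.
\item[(b)] We have $\gamma_*\ge\gamma_0$. If $|u|>\ell$ and
$\gamma_*>\gamma_0$, then $u>\ell$ and $H=h$.
\item[(c)] We have $n-N\gamma_*=nH$ and $n\lambda\ge\gamma_*\ge\mu$. If
$\mu=\gamma_*$, then $n\lambda=\gamma_*$.
\item[(d)] Outside $V_\beta$, the inequality $\mu<\gamma$ implies
$\mu=\gamma_*$. The inequality $\mu>\gamma$ can hold only where $\tilde y$
is locally constant. Such a point lies in $(c,e)$, where $\sigma<-1$, or
in $(b',c')$, where $\sigma>n$.
\end{itemize}

On the last arc, put $\delta=I=0$. On any other arc, define on $V_\ell$
\[
 \delta=\bigl(\gamma(y_\ell)-\gamma_*\bigr)_+,\qquad
 I(r)=\int_r^{r_\ell^+}\delta\,g\,dr .
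\]
The function $\delta$ is nonincreasing. Since $y_\ell\le y$, and
$y_\ell\le\hy$ on $V_\beta$, we have $\delta\le(\gamma-\mu)_+$ outside
$V_\beta$ and $\delta\le\hga-\mu$ on $V_\beta$. If the arc is not the last
one, integration of \eqref{eq:well} up to $r_\ell^+$ and (c) give
\begin{equation}\label{eq:apriori}
 \Gamma_\ell\ge nH(u+\ell)-NI\quad\text{on }V_\ell .
\end{equation}

We can now define the comparison function. Let
\[
 \phi=
 \begin{cases}
 F/f,&|u|>\ell,\\
 Hu,&\beta<u\le\ell,\\
 Hu-I,&-\ell\le u\le\beta,
 \end{cases}
 \qquad
 \Lambda=
 \begin{cases}
 \lambda,&\mu\le\gamma,\\
 \lambda-(\mu-\gamma)/\sigma,&\mu>\gamma,
 \end{cases}
\]
and
\begin{equation}\label{eq:Z}
 Z=
 \begin{cases}
 \Lambda B+EX-\phi J&\text{outside }V_\beta,\\
 \lambda B+EX-\phi\hJ&\text{on }V_\beta .
 \end{cases}
\end{equation}
Since $\hJ=J$ at $b$ and $b'$, the function $Z$ is locally Lipschitz on
the arc, apart from the jump
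\begin{equation}\label{eq:jump}
 Z(b+)-Z(b-)=I(b)J(b).
\end{equation}

Outside $V_\beta$, put
\[
 D=E-\frac{n\phi y}r,\qquad R=\phi f-F .
\]
Then $R=0$ for $|u|\ge\ell$, and $R\ge(H-h)uf\ge0$ for $\beta<|u|<\ell$.
Near a zero of $y$ with $r>0$, we have $R=O(G)$, because $y'\ne0$ there.
Since $Z=\Lambda B+(G-R)X-\phi j$ and $G/g\to0$, the limit of $Z$ at such
a point is $\lambda B-(F/f)j$. The two adjacent arcs give the same value
of $\lambda$. Thus $Z$ is continuous from one arc to the next.

Using the second line of \eqref{eq:lin}, we can solve \eqref{eq:Z} for
$X$, $J$ and $j$. Outside $V_\beta$ this gives
\begin{align}
 DX&=Z-\Bigl(\Lambda-\frac\phi{rg}\Bigr)B,\label{eq:solX}\\
 rgDJ&=nyg\,Z+(E-n\Lambda yg)B,\label{eq:solJ}\\
 rgDj&=\sigma yg\,Z+\bigl((\mu-\lambda\sigma)yg-R\bigr)B
 \qquad\text{if }\mu>\gamma.\label{eq:solj}
\end{align}
Write $\phi'=-g\phi_u$. Where $\mu>\gamma$, we have
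$\Lambda B=(1-H-\gamma)B-(\mu-\gamma)Y$ and
$y\gamma'B/r-\gamma'y'B=-\gamma'y'Y$. Hence \eqref{eq:lin} and
\eqref{eq:EX} give, almost everywhere outside $V_\beta$,
\begin{equation}\label{eq:Zprime}
 Z'=-H'B+\bigl(\phi_u-H+(\gamma-\mu)_+\bigr)gJ-RX'+\mathcal E,
\end{equation}
where
\[
 \mathcal E=
 \begin{cases}
 (y\gamma'/r-\mu')B,&\mu\le\gamma,\\
 -\mu'Y-(\mu-\gamma)Y',&\mu>\gamma .
 \end{cases}
\]
Suppose that $B>0$, and that $jy'\ge0$ if $\mu>\gamma$. Then
\begin{equation}\label{eq:err}
 \mathcal E\ge0\ \text{ if }\mu<\gamma_*,\qquad
 \mathcal E\ge\nu H'B\ \text{ if }\mu=\gamma_* .
\end{equation}
Indeed, (d) and \eqref{eq:Y} give $Y'\le0$ where $\mu>\gamma$. If
$\mu<\gamma_*$, then either $\mu'=0$, or $\mu=\gamma$, $\sigma\ge-1$ and
$\mathcal E=y\gamma'(1+\sigma)B/r$. If $\mu=\gamma_*$, then $\mu'=-\nu H'$
almost everywhere, and we use that $Y\le B$ on $(c,e)$ and $H'=0$ on
$(b',c')$.

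At each radius, the formulas for $Z$ and $Z'$ are linear forms in $(B,X)$.
We call a closed interval \emph{good} if the coefficient of $X$ in $Z$ is
positive on it and, at almost every radius, the form $Z'$ is nonnegative
on the half-line $\{B>0,\ Z=0\}$. One-sided values are used at the
endpoints. Since $B'=(B+nygX)/r$, on a good interval we can write
\[
 B'=a_{11}B+a_{12}Z,\qquad Z'=a_{21}B+a_{22}Z,\qquad a_{12},a_{21}\ge0 .
\]
The coefficients are bounded away from $r=0$. This includes the zeros of
$y$, where $D\to E>0$ and $R=O(G)$. Consequently,
\begin{equation}\label{eq:good}
 \text{on a good interval, the inequalities $B>0$ and $Z>0$ persist as
 $r$ increases.}
\end{equation}

\subsection{The sign of the derivative}
We begin with the heights $|u|\ge\ell$.

\begin{lemma}\label{lem:top}
Every closed subinterval of $[c,r_\ell^-]\setminus\{0\}$ is good. If the
arc is not the last one, then $[r_\ell^+,c']$ is good.
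\end{lemma}

\begin{proof}
Here $\phi=hu$, $R=0$, and $\phi_u=h+uh'\ge H$. For $u>0$,
Lemma~\ref{lem:arc} gives $D=yg\,\Omega>0$. For $u<0$ we have $D\ge E$.
Let $B>0$ and $Z=0$. If $\mu>\gamma$, then $r\in(c,e)$ by (b) and (d).
Thus $y'>0$, and $j>0$ by \eqref{eq:solj}. Hence \eqref{eq:err} applies.

Suppose that $\mu=\gamma_*$. By (c),
\[
 E-n\Lambda yg=
 \begin{cases}
 F+(\gamma-\mu)yg,&\mu\le\gamma,\\
 yg\,\tau(\Omega-\mu)/|\sigma|,&\mu>\gamma .
 \end{cases}
\]
Both expressions are nonnegative, the second by
Lemma~\ref{lem:arc}(iii). Thus $J\ge0$ by \eqref{eq:solJ}, and
\eqref{eq:Zprime} gives $Z'\ge-(1-\nu)H'B\ge0$.

Suppose that $\mu<\gamma_*$. Then $u>\ell$, $H=h$, and $\mu\ge\gamma$.
Equation \eqref{eq:Zprime} gives $Z'\ge h'g(B+uJ)$. By (d), we have
$h+\Lambda\le1-\gamma$. Hence \eqref{eq:solJ} and Lemma~\ref{lem:arc}(ii)
give
\[
 \theta D(B+uJ)=\bigl((1+\theta)E-n(h+\Lambda)yg\bigr)B\ge MB\ge0 .
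 \qedhere
\]
\end{proof}

We next treat the heights between $\beta$ and $\ell$.

\begin{lemma}\label{lem:mid}
Let $\ell>\beta$. At every point of $[r_\ell^-,b]$ where $\delta=0$, we
have
\begin{equation}\label{eq:steep}
 \gamma_*\theta\ge nH .
\end{equation}
Consider a point of $[b',r_\ell^+]$, or a point of $[r_\ell^-,b]$ at which
\eqref{eq:steep} holds. Then $D>0$. At almost every such point, if $B>0$,
$Z\le0$, and either $Z=0$ or $J\ge0$, then
\[
 Z'\ge-RX'\ge0 .
\]
\end{lemma}

\begin{proof}
Let $r\in[r_\ell^-,b]$. If $\delta=0$, then $I=0$, and \eqref{eq:apriori}
gives
\[
 \min\{\gamma,\gamma_*\}\,\theta\ge\Gamma_\ell/u\ge2nH .
\]
If $\delta>0$, then $\gamma>\gamma_*$. In both cases \eqref{eq:steep}
implies $D\ge yg(\gamma-nH/\theta)>0$. It also implies
$\Lambda\ge\lambda\ge H/\theta=\phi/(rg)$. So $B>0$ and $Z\le0$ give
$X\le0$, by \eqref{eq:solX}. If $\mu>\gamma$, then $\sigma<0$ and $y'>0$,
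and \eqref{eq:lin} gives $j>0$.

On $[b',r_\ell^+]$ we have $\phi\le0$, so $D\ge E>0$. Since $\sigma>n$,
property (c) gives $\lambda\sigma\ge\mu$ and $\Lambda\ge0$. Again
$X\le0$. If $\mu>\gamma$, then $j\le0$ by \eqref{eq:solj}, while $y'<0$.

On both intervals, $X'<0$ by \eqref{eq:lin}, and $\mathcal E\ge0$ by
\eqref{eq:err} and (a). The coefficient of $gJ$ in \eqref{eq:Zprime} is
$(\gamma-\mu)_+$ on the first interval and $(\gamma-\mu)_+-\delta$ on the
second. It is nonnegative, and it vanishes unless $\gamma>\mu=\gamma_*$.
In that case $E-n\Lambda yg=F+(\gamma-\gamma_*)yg>0$, so $Z=0$ implies
$J>0$. The conclusion follows from \eqref{eq:Zprime}.
\end{proof}

It remains to treat the well $V_\beta$. Put
\[
 \eps=\frac{n\phi}{\Gamma_\beta},\qquad
 W_0=\frac{n\lambda-\eps\hga}{(1-\eps)\hga}.
\]
The coefficient of $X$ in $Z$ is $(1-\eps)E$. Since $EX=-\hga WB/n$, we
have
\begin{equation}\label{eq:ZW}
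 nZ=(1-\eps)\hga\,(W_0-W)B .
\end{equation}
Use $B'=gJ$, $r\hg J=(S-AW)B$, \eqref{eq:hJ}, $\phi'=-(H-\delta)g$, and
\[
 (EX)'=\frac{gB}{r\hg}\Bigl(AW-\hga SW-\frac{\hga KS^2}A\Bigr),
\]
which follows from \eqref{eq:E} and \eqref{eq:lin}. With
$H=1-\lambda-\mu$, we obtain
\begin{equation}\label{eq:Zwell}
 Z'=\lambda'B+\frac{gB}{r\hg}
 \Bigl((\hga-\mu-\delta)(1-W)+\mathcal T\Bigr),
\end{equation}
where
\[
 \mathcal T=1-\hga-\frac{\hga KS^2}A+(1-\lambda)W(A-1)
 +(\hga W-\lambda)(1-S)-\eps\hga\,\Pi .
\]
Lemma~\ref{lem:elem} gives $\hga K\le\hga\hK\le1-\hga$. Hence
\begin{equation}\label{eq:Tneg}
 \mathcal T\ge(1-S)(1-\hga+\hga W-\lambda)
 \qquad\text{if }\eps\le0\text{ and }W\ge0 .
\end{equation}

\begin{lemma}\label{lem:well}
On $V_\beta$ we have $\eps\le1/2$ and $W_0>0$. At almost every point of
$V_\beta$, if $B>0$, $Z\le0$, and either $Z=0$ or $\hJ\ge0$, then
$Z'\ge0$.
\end{lemma}

\begin{proof}
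Step 1. We bound $\eps$ and $W_0$.

Suppose that $\eps>0$. Then $H>0$, $u>0$, and the arc is not the last one.
Let $\eps_0=(1-H)/(2-H)$, so that $\eps_0<1/2\le\nu$.
Lemma~\ref{lem:elem} gives $u\le\beta\le(1-H)\ell$, and hence
$u\le\eps_0(u+\ell)$. By \eqref{eq:apriori},
\[
 n\phi=nHu-nI\le\eps_0\bigl(nH(u+\ell)-NI\bigr)
 \le\eps_0\Gamma_\ell\le\eps_0\Gamma_\beta .
\]
Thus, whatever the sign of $\eps$,
\begin{equation}\label{eq:eps}
 \eps\le1/2,\qquad \nu\eps\le\gamma_*(1-\eps).
\end{equation}
If $\hga\le\gamma_*$, then $W_0\ge1$ by (c). If $\hga>\gamma_*$, then
$\gamma\not\equiv\gamma_0$, so $n\lambda=\gamma_*\ge\gamma_0=1/2$. In this
case $0<W_0<1$.

Now assume the hypotheses on $B$, $Z$ and $\hJ$. By \eqref{eq:ZW},
$W\ge W_0$. We have $\lambda'\ge0$, since $H$ is constant and $\hga$ is
nonincreasing. The factor $\hga-\mu-\delta$ is nonnegative and vanishes
unless $\hga>\gamma_*$. In that case $W\le1$ under either hypothesis. By
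\eqref{eq:Zwell}, it suffices to prove $\mathcal T\ge0$.

\medskip\noindent
Step 2. We treat $\eps\le0$.

If $\hga\le\gamma_*$, then $\lambda\le1-\hga$. If $\hga>\gamma_*$, then
$\hga W_0$ is a convex combination of $n\lambda$ and $\hga$, so
$\hga W\ge n\lambda\ge\lambda$. In both cases \eqref{eq:Tneg} gives
$\mathcal T\ge0$.

\medskip\noindent
Step 3. We treat $\eps>0$.

Insert $\Pi$ from \eqref{eq:hJ}, and use
\[
 \hga\Bigl(\eps A\hK+(1-\eps)\frac{KS^2}A\Bigr)
 \le(1-\hga)\bigl(1+\eps(A-1)\bigr).
\]
With $\chi=1-\lambda-\eps+\eps\hga/n$, this gives
$\mathcal T\ge(A-1)T_1+(1-S)T_2$, where
\[
 T_1=\chi W-\eps(1-\hga)(1-W),\qquad
 T_2=\hga W\Bigl(1-\eps+\frac\eps n\Bigr)-\lambda .
\]
Since $n\lambda=\hga\bigl(W_0+\eps(1-W_0)\bigr)$ and $W\ge W_0>0$,
\[
 T_2\ge-\frac{\eps\hga}n(1-W_0).
\]

Suppose that $\hga\le\gamma_*$. Then $I=0$ and $\phi=Hu$. Integration of
\eqref{eq:well} gives $\Gamma_\beta\ge(n-N\hga)u$, so
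$\eps(n-N\hga)\le nH$. Therefore
\[
 \chi=H-\frac{\eps(n-N\hga)}n+(1-\eps)\hga>0 .
\]
Since $W\ge W_0\ge1$, both $T_1$ and $T_2$ are nonnegative.

Finally, suppose that $d:=\hga-\gamma_*>0$. Then $\gamma_0=1/2$ and
$h_0\ge H>0$, so $N\ge3$ and $\nu\ge2/3$. Also $1-\hga\le1/2-d$. Since
$\lambda=\gamma_*/n\le\min\{\hga/n,1/N\}$,
\[
 \chi\ge(1-\lambda)(1-\eps)\ge\nu/2 .
\]
The monotonicity of $K$ gives $S\ge A^{-\hK}\ge1-\hK(A-1)$, and hence
$\hga(1-S)\le(1-\hga)(A-1)$. It follows that
\[
 \mathcal T\ge(A-1)\Bigl(\frac\nu2W_0-\frac\eps\nu(1-\hga)(1-W_0)\Bigr).
\]
By \eqref{eq:eps},
\[
 (1-\eps)\hga W_0=\gamma_*(1-\eps)-\eps d\ge\eps(\nu-d),\qquad
 (1-\eps)\hga(1-W_0)=d .
\]
Thus $\mathcal T\ge0$ follows from
\[
 \frac{\nu(\nu-d)}2-\frac{d(1/2-d)}\nu
 \ge\frac32d^2-\frac{13}{12}d+\frac29>0 .
\]
The last polynomial has discriminant $-23/144$.
\end{proof}

\subsection{Passage from one extremum to the next}
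\begin{proof}[Proof of Proposition~\ref{prop:main}]
Step 1. We start at the origin.

As $r\downarrow0$, we have $\eta\to1$, both $y/r$ and $y'$ tend to
$f(\alpha)/N$, and $j/r^N\to f'(\alpha)/N$. On the first arc $e=0$, so
$\mu\le\gamma$ near the origin. Hence
\[
 B=\frac{f(\alpha)r^N}N(1+o(1)),\qquad
 Z=\lambda B+GX-\frac Ffj
 =\frac{f(\alpha)r^N}N\bigl(\lambda+\gamma-hP+o(1)\bigr).
\]
Here $\lambda+\gamma-hP\ge1-(1+P)h$, which has a positive limit by
Lemma~\ref{lem:elem}. Thus $B,Z>0$ for small $r>0$.

We proceed by induction over the arcs. Suppose that $B,Z>0$ at $c$, or
just after $c$ if $c=0$. By Lemma~\ref{lem:top} and \eqref{eq:good}, both
remain positive up to $r_\ell^-$. On the last arc, $r_\ell^-=b$ and $I=0$.
Lemma~\ref{lem:well} then gives $B,Z>0$ for $0\le u\le\beta$. There
$H=\phi=0$ and $\lambda=1-\min\{\hga,\nu\}$, so $Z>0$ is
\eqref{eq:last}.

On any other arc, it suffices to prove that $B>0$ on
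$[r_\ell^-,r_\ell^+]$ and $Z(r_\ell^+)>0$. Lemma~\ref{lem:top} then
carries both inequalities to $c'$.

\medskip\noindent
Step 2. We treat the case in which \eqref{eq:steep} holds at $r_\ell^-$.

This includes the case $\ell=\beta$, in which $H=0$ at $r_\ell^-$. By
Lemma~\ref{lem:arc}(i), \eqref{eq:steep} holds on $[r_\ell^-,b]$.
Lemmas~\ref{lem:mid} and \ref{lem:well} show that $[r_\ell^-,b]$,
$[b,b']$ and $[b',r_\ell^+]$ are good. Only the jump \eqref{eq:jump}
remains. If $I(b)>0$, then $\delta(b)>0$, so $\gamma>\gamma_*=n\Lambda$ at
$b$. Equation \eqref{eq:solJ} at $b-$ then gives $J(b)>0$. Thus the jump
is nonnegative, and this case is complete.

\medskip\noindent
Step 3. In the remaining case, we find the signs of $B$, $X$ and $J$.

Suppose that \eqref{eq:steep} fails at $r_\ell^-$. Then $\ell>\beta$. By
Lemma~\ref{lem:mid}, $\delta>0$ at $r_\ell^-$, so
$\Lambda=\gamma_*/n<H/\theta$ there. Also $D(r_\ell^-)>0$ by
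Lemma~\ref{lem:top}. Equation \eqref{eq:solX} gives $X(r_\ell^-)>0$. By
Lemma~\ref{lem:sep}, $B>0$ on $V_\ell$, and so $\rho$ is strictly
decreasing there.

If $X(b)\ge0$, then $W(b)\le0<W_0$, and \eqref{eq:ZW} gives $Z(b+)>0$.
Since $[b,b']$ and $[b',r_\ell^+]$ are good, we are done. We may therefore
assume that $\rho$ vanishes at some $r_1\in(r_\ell^-,b)$. Put
$s_1=u(r_1)$. On $(r_1,r_\ell^+)$ we have $X<0$ and $X'<0$.

By \eqref{eq:lin}, $J>0$ on $[r_\ell^-,r_1]$. On $[r_1,b]$, consider
\[
 \mathcal C=(E-F(s_1))X+(s_1-u)J .
\]
Then $\mathcal C(r_1)=0$, and \eqref{eq:EX} gives
\[
 \mathcal C'=\gamma gJ+\frac{y\gamma'}rB
 -\bigl(F(s_1)-F(u)-(s_1-u)f(u)\bigr)X' .
\]
The last bracket is nonnegative, because $F$ is convex on
$[\beta,\infty)$. So $\mathcal C$ increases while $J>0$. At a first zero
of $J$ we would have $\mathcal C=(E-F(s_1))X<0$. Hence $J>0$ up to $b$.
On $[b,b']$, \eqref{eq:hJ} shows that $\hJ$ is nondecreasing, so
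$\hJ>0$. On $[b',r_\ell^+)$ we have $J'=fX'>0$, so $J>0$. In particular
$B'=gJ>0$ there, and $B(r_\ell^+)>0$ even if $r_\ell^+=c'$.

\medskip\noindent
Step 4. We compare opposite heights.

For $\beta<s<\ell$, let a subscript $\pm$ denote the value at $r_s^\pm$.
We claim that
\begin{equation}\label{eq:reflect}
 (X'/g)_-+(X'/g)_+\le0 .
\end{equation}
For $s\le s_1$, both terms are negative. Let $s>s_1$. Then
$\rho_->0>\rho_+$, and Lemma~\ref{lem:sep} applies in the well $V_s$. At
both ends of this well $y_s=y$, so $B/(r^Nyg)$ is larger at $r_s^+$ than
at $r_s^-$. Also $y_+<y_-$ by \eqref{eq:E}, so $K_+\ge K_-$ and
$g_+<g_-$. Hence
\[
 \frac d{ds}(\rho_-+\rho_+)
 =\Bigl(\frac{KB}{r^Nyg^2}\Bigr)_--\Bigl(\frac{KB}{r^Nyg^2}\Bigr)_+\le0 .
\]
The sum $\rho_-+\rho_+$ is negative at $s_1$, and so
$0<\rho_-<-\rho_+$. Finally, $X'\le nr^{n-1}\rho$, and $r^{n-1}/g$ is
larger at $r_s^+$ than at $r_s^-$. This proves \eqref{eq:reflect}.

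\medskip\noindent
Step 5. We prove that $Z(r_\ell^+)>0$.

Let $r_2$ be the first point of $[r_\ell^-,b]$ at which \eqref{eq:steep}
holds, and let $r_2=b$ if there is none. Suppose that $Z(r_\ell^+)\le0$.
Since $B>0$ and the jump at $b$ is nonnegative, \eqref{eq:good} shows that
$Z\le0$ on $(r_2,r_\ell^+]$. By Step 3 and Lemmas~\ref{lem:mid} and
\ref{lem:well}, we have $Z'\ge0$ on $(b,b')$, and $Z'\ge-RX'$ on
$(r_2,b)$ and $(b',r_\ell^+)$. On $(r_\ell^-,r_2)$ we have $\delta>0$,
$\mu=\gamma_*<\gamma$ and $J>0$. Thus \eqref{eq:Zprime} gives
$Z'\ge-RX'$ there as well.

The function $R_0(s)=h(\ell)sf(s)-F(s)$ is nonnegative on $[\beta,\ell]$.
We have $R=R_0(u)$ on $(r_\ell^-,b)$. On $(b',r_\ell^+)$, we have
$R\ge R_0(|u|)$ and $X'<0$. Integrating and using \eqref{eq:reflect}, we
obtain
\[
 Z(r_\ell^+)\ge Z(r_\ell^-)
 -\int_\beta^\ell R_0(s)\bigl((X'/g)_-+(X'/g)_+\bigr)\,ds>0 .
\]
This contradiction completes the induction.
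\end{proof}

\section{Proof of uniqueness and nondegeneracy}\label{sec:proofs}
\subsection{Uniqueness of bound states}
Let $\NN_k$ be the set of $\alpha>\beta$ for which $u$ has at least $k+1$
zeros in $(0,T_\alpha)$. These zeros are simple, so $\NN_k$ is open.

\begin{lemma}\label{lem:halfline}
The set $\NN_k$ is empty or has the form $(\alpha_k,\infty)$.
\end{lemma}

\begin{proof}
For $\alpha\in\NN_k$, let $z(\alpha)$ be the $(k+1)$st zero. By
Proposition~\ref{prop:main},
\[
 \frac d{d\alpha}E(z(\alpha);\alpha)=\frac{B(z)}{z^N}>0 .
\]
Suppose that a component of $\NN_k$ has a finite right endpoint
$\bar\alpha$. Then $E(z(\alpha);\alpha)\ge E_0>0$ as
$\alpha\uparrow\bar\alpha$. By Lemma~\ref{lem:ivp}, there is
$r_0<T_{\bar\alpha}$ with $E(r_0;\bar\alpha)<E_0$. Hence $z(\alpha)<r_0$
for $\alpha$ slightly below $\bar\alpha$. The solutions converge in
$C^1([0,r_0])$, and the limit has only simple zeros. So it has at least
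$k+1$ zeros, and $\bar\alpha\in\NN_k$. This is impossible, because
$\NN_k$ is open.
\end{proof}

Write $\Gamma=\Gamma_\beta$. Since $\Gamma\le r\hg\le r|u'|$, we have the
following criterion on a complete arc:
\begin{equation}\label{eq:cross}
 \text{if }\inf_{0<u<\beta}\Gamma>0,\text{ then $u$ vanishes at a finite
 radius, and $E>0$ there.}
\end{equation}
We next show that $\DD\Gamma$ becomes positive in the tail of a bound
state.

\begin{lemma}\label{lem:tail}
On the last arc of a bound state, the function
\[
 \DD\Gamma=\frac{(1-\hga)B+EX}{r^n\hy}
\]
is nondecreasing on $[b,T_\alpha)$ and is positive near $T_\alpha$.
\end{lemma}

\begin{proof}
Proposition~\ref{prop:main} gives $B>0$. By \eqref{eq:well} and
\eqref{eq:DA},
\begin{equation}\label{eq:DGamma}
 (\DD\Gamma)'\ge ng(1-\hga)(A-S)\xi
 =(1-\hga)B\Bigl(\frac1{r^n\hy}\Bigr)'\ge0 .
\end{equation}
Suppose that $\DD\Gamma\le0$ on $[b,T_\alpha)$. Then \eqref{eq:last}
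forces $\hga>\nu$, $Z=B/N+EX>0$, and $0<W<1$ on this interval. Here
$\eps=\delta=0$ and $\mu=\nu$. Equations \eqref{eq:Zwell} and
\eqref{eq:Tneg} give
\[
 \frac{r\hg}{gB}Z'\ge(1-S)\Bigl((\hga-\nu)(1-W)+1-\hga+\hga W-\frac1N\Bigr)
 =(1-S)\nu W\ge0 .
\]
Thus $B\ge NZ(b)>0$. Since $1-\hga$ is positive and nondecreasing,
\eqref{eq:DGamma} shows that $r^n\hy$ has a positive lower bound.

By Lemma~\ref{lem:ivp}, $\hy\to0$. Hence $\gamma>\nu$ on $(0,y(b)]$, which
means that $G(t)t^{-N/n}$ is decreasing there. It follows that
\[
 \Gamma=(r^n\hy)^{1/n}\,G(\hy)\hy^{-N/n}
\]
has a positive lower bound. By \eqref{eq:cross}, the last arc contains a
node, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uniq}]
Let $u$ be a bound state with $k$ nodes and $u(0)=\alpha>0$. By
Proposition~\ref{prop:main} and Lemma~\ref{lem:tail}, there is a height
$s_0\in(0,\beta)$ on its last arc at which $\DD E>0$ and $\DD\Gamma>0$.
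Let $\bar\alpha>\alpha$ be close to $\alpha$, and mark the corresponding
solution with a bar. Its $(k+1)$st arc reaches the height $s_0$ with
$\bar E>E$ and $\bar\Gamma>\Gamma$.

Take $x=s_0-u$ as the independent variable for both solutions. By
\eqref{eq:E} and \eqref{eq:well},
\[
 \frac{d\log E}{dx}=-\frac{nA}\Gamma,\qquad
 \frac{d\Gamma}{dx}=\hga S-n(1-\hga)A .
\]
The quantities $A,S,\hga$ depend only on $(u,E)$. By \eqref{eq:DA} and
Lemma~\ref{lem:elem}, $A$ is nonincreasing in $E$, while $S$ and $\hga$
are nondecreasing. Hence $\bar E/E$ and $\bar\Gamma-\Gamma$ are
nondecreasing as long as $\bar E>E$ and $\bar\Gamma>\Gamma$. Both
inequalities therefore persist for $0\le x<s_0$. So the $(k+1)$st arc of
$\bar u$ is complete, and $\bar\Gamma$ has a positive lower bound. By
\eqref{eq:cross}, $\bar\alpha\in\NN_k$.

Since $\alpha\notin\NN_k$, Lemma~\ref{lem:halfline} gives
$\alpha=\alpha_k$. Thus $k$ determines the central value, and
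Lemma~\ref{lem:ivp} determines the bound state.
\end{proof}

\subsection{The Born--Infeld equation}
We now take $g(y)=y/\sqrt{1+y^2}$ and $f(s)=|s|^{p-2}s-\omega s$. Both are
$C^1$ on $\R$. Hence \eqref{eq:sys} has a unique solution on $[0,\infty)$
for every $\alpha$, and it depends continuously on $\alpha$. A nonzero
solution has only simple zeros, and $E>0$ at each of them. Steps 1 and 2
below follow the shooting scheme of \cite{mtw}. Step 3 is the moving plane
argument of \cite{ln}.

\begin{proof}[Proof of Theorem~\ref{th:class}]
Step 1. We show that every $\NN_k$ is nonempty.

Let $F_0=-\min F$. Since $yg\le2G\le2(E+F_0)$, the function
$r^{2n}(E+F_0)$ is nondecreasing. Since $|u'|<1$, we have
$E(\alpha/2)\ge F(\alpha/2)$ for $\alpha>2\beta$. Fix $L>1$. For large
$\alpha$, it follows that $E>G(1)$ on $[\alpha/2,L\alpha]$.

Consider the part of an arc that lies in this interval. Where $y\le1$, we
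have $|u|>\beta$, and $y'$ has the sign of $u$, with
$|y'|\ge f(\beta)/2$. This set has measure at most $4/f(\beta)$. Where
$y\ge1$, we have $|u'|\ge1/\sqrt2$, so this set has measure at most
$2\sqrt2\,\alpha$. For large $\alpha$, each arc therefore covers a length
of at most $3\alpha$. Since $L$ is arbitrary, the number of zeros tends to
infinity with $\alpha$.

\medskip\noindent
Step 2. We show that $\alpha_k$ gives a bound state with $k$ nodes.

The solution with central value $\alpha_k$ has at most $k$ zeros. Hence
the $(k+1)$st zero tends to infinity as $\alpha\downarrow\alpha_k$, and
the limit has $E\ge0$ on $[0,\infty)$. It is not constant, so $E$ is
strictly decreasing. Thus $\alpha_k>\beta$, $T_{\alpha_k}=\infty$, and
$E\to0$. There are finitely many arcs, so $u$ has a limit $u_\infty$. Then
$G(y)\to-F(u_\infty)$, which forces $y\to0$ and $F(u_\infty)=0$. Also
$y'\to f(u_\infty)$, so $f(u_\infty)=0$. Therefore $u_\infty=0$, and $u$
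is a bound state with $i\le k$ nodes.

Suppose that $i<k$, and let $\alpha\downarrow\alpha_k$. The $(i+1)$st arc
crosses the whole well $V_\beta$. On it, the radius $r_\alpha$ at which
$u=-\beta/3$ tends to infinity. The value of $r^n\hy$ at $b$ stays
bounded, so \eqref{eq:well} gives $E(r_\alpha)\le Cr_\alpha^{-2n}$. For
$-2\beta/3\le u\le-\beta/3$, we have $G\ge-F\ge1/C$. This range is crossed
within a bounded length, and \eqref{eq:E} gives
$E(r_\alpha)\ge1/(Cr_\alpha)$. The two bounds are incompatible. Hence
$i=k$.

Call this bound state $Q_k$. It is unique by Theorem~\ref{th:uniq}. Every
bound state has finitely many nodes, so it is one of the functions
$\pm Q_k$. The values $\alpha_k$ are distinct, and they increase because
$\NN_{k+1}\subset\NN_k$.

\medskip\noindent
Step 3. We show that a positive decaying solution $u$ is radial.

On $\{x_1>t\}$, let $w_t(x)=u(2t-x_1,x_2,\ldots,x_N)-u(x)$. It solves a
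linear equation that is locally uniformly elliptic and has locally bounded
coefficients. Its zeroth-order coefficient is a difference quotient of
$f$. Choose $R_1$ so that $f'<0$ on $[0,\sup_{|x|\ge R_1}u]$. If $w_t$ is
negative somewhere, it attains a negative minimum. The equation shows that
the minimum point lies in $\{|x|<R_1\}$. In particular, $w_t\ge0$ for
$t\ge R_1$.

Let $t_0$ be the least number such that $w_t\ge0$ for all $t\ge t_0$. It
is finite, because $u$ is positive and decays. Taking a limit of minimum
points along a sequence $t\uparrow t_0$, we find a point of
$\{x_1\ge t_0\}$ at which $w_{t_0}$ and its gradient vanish. The strong
maximum principle and Hopf's lemma give $w_{t_0}\equiv0$. Thus $u$ has a
hyperplane of symmetry orthogonal to every direction. Each contains the
barycenter of $\{u>\frac12\max u\}$. So $u$ is radial about this point,
and it is a translate of $Q_0$.
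\end{proof}

\subsection{The kernel of the linearized operator}
\begin{proof}[Proof of Theorem~\ref{th:nond}]
Let $u=Q_k$. By elliptic regularity, a radial $H^1$ solution of $L_kw=0$
is regular at the origin. It is therefore a multiple of $\eta$.

Each of the pairs $(u,y)$ and $(\eta,r^{-n}j)$ solves a linear system
whose coefficient matrix tends to
$\bigl(\begin{smallmatrix}0&-1\\-\omega&0\end{smallmatrix}\bigr)$. By
Perron's theorem \cite[Chapter X]{har}, a nonzero solution of such a
system has size $e^{(\pm\sqrt\omega+o(1))r}$, and its direction converges
to the corresponding eigendirection. Normalize the last arc as before.
Then $y=e^{-(\sqrt\omega+o(1))r}$, and integration of \eqref{eq:E} gives
\[
 E=e^{-(2\sqrt\omega+o(1))r},\qquad \hy=e^{-(\sqrt\omega+o(1))r}.
\]
If $\eta$ decayed, we would have $|B|+|EX|\le e^{-(2\sqrt\omega+o(1))r}$.
Then $\DD\Gamma\to0$, contrary to Lemma~\ref{lem:tail}. Thus $\eta$ grows
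exponentially, and the radial kernel is trivial.

We next count the zeros of $\eta$. At a zero $c>0$ of $y$, we have
$B=c^Nf\eta>0$, so $u\eta>0$. On each arc, $\rho=\eta/g$ is strictly
decreasing. Hence $\eta$ has exactly one zero on each of the first $k$
arcs. On the last arc, the limiting directions give
$B=-(2\sqrt\omega+o(1))r^Ny\eta$. So $\eta$ is eventually negative and has
exactly one zero there too. The essential spectrum of $L_k$ is
$[\omega,\infty)$, and the Sturm oscillation theorem gives radial Morse
index $k+1$.

For $k=0$, we treat the angular modes in the standard way, as in
\cite{luo}. Let $q=-Q_0'>0$, and let $w(r)$ be the coefficient of a
spherical harmonic of degree $l\ge1$ in a kernel function. Then
$\int_0^\infty r^{n-2}w^2\,dr<\infty$ and
\[
 -\Bigl(\frac{r^nw'}{(1-q^2)^{3/2}}\Bigr)'
 +\frac{l(l+N-2)\,r^{n-2}w}{(1-q^2)^{1/2}}=r^nf'(Q_0)w .
\]
The function $q$ solves this equation with $l=1$. Let
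$\zeta\in C_c^\infty(0,\infty)$. Test the equation for $w$ with
$\zeta^2w$ and the equation for $q$ with $\zeta^2w^2/q$. Subtraction gives
\[
 \int_0^\infty\Bigl(\frac{r^nq^2|(\zeta w/q)'|^2}{(1-q^2)^{3/2}}
 +\frac{(l(l+N-2)-n)\,r^{n-2}\zeta^2w^2}{(1-q^2)^{1/2}}\Bigr)dr
 =\int_0^\infty\frac{r^n|\zeta'|^2w^2}{(1-q^2)^{3/2}}\,dr .
\]
Choose cutoffs with $|\zeta'|\le C/r$ that equal one on intervals
exhausting $(0,\infty)$. The right-hand side tends to zero. Hence $w=0$
for $l\ge2$, and $w$ is a multiple of $q$ for $l=1$. The kernel is
therefore contained in the span of the functions
$\partial_{x_i}Q_0=-qx_i/r$. These functions solve $L_0w=0$, and they
belong to $H^1(\R^N)$ by exponential decay.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{awy} W. Ao, J. Wei and W. Yao, Uniqueness and nondegeneracy of
sign-changing radial solutions to an almost critical elliptic problem,
\emph{Adv. Differential Equations} 21 (2016), 1049--1084.
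\bibitem{azz} A. Azzollini, Ground state solution for a problem with mean
curvature operator in Minkowski space, \emph{J. Funct. Anal.} 266 (2014),
2086--2095.
\bibitem{bl} H. Berestycki and P.-L. Lions, Nonlinear scalar field
equations, I and II, \emph{Arch. Rational Mech. Anal.} 82 (1983),
313--345 and 347--375.
\bibitem{bim} B. Bieganowski, N. Ikoma and J. Mederski, Ground state
solutions to the nonlinear Born--Infeld problem, arXiv:2512.19566.
\bibitem{bimm} J. Byeon, N. Ikoma, A. Malchiodi and L. Mari, Compactness
via monotonicity in nonsmooth critical point theory, with application to
Born--Infeld type equations, arXiv:2406.14853.
\bibitem{cw} W. Chen and Z. Wang, Uniqueness of radial bound states for an
equation with an odd cubic-like nonlinearity, arXiv:2610.34025.
\bibitem{chw} Z. Cheng and S. Wang, Uniqueness and radial nondegeneracy of
nodal states for a mixed-power scalar field equation, arXiv:2610.38347.
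\bibitem{cof} C. V. Coffman, Uniqueness of the ground state solution for
$\Delta u-u+u^3=0$ and a variational characterization of other solutions,
\emph{Arch. Rational Mech. Anal.} 46 (1972), 81--95.
\bibitem{cls} A. Cohen, Z. Li and W. Schlag, Uniqueness of excited states
to $-\Delta u+u-u^3=0$ in three dimensions, \emph{Anal. PDE} 17 (2024),
1887--1906.
\bibitem{cgy} C. Cort\'azar, M. Garc\'ia-Huidobro and C. S. Yarur, On the
uniqueness of sign changing bound state solutions of a semilinear
equation, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011),
599--621.
\bibitem{ddg} J. D\'avila, M. del Pino and I. Guerra, Non-uniqueness of
positive ground states of non-linear Schr\"odinger equations,
\emph{Proc. Lond. Math. Soc.} 106 (2013), 318--344.
\bibitem{et} L. Erbe and M. Tang, Uniqueness theorems for positive radial
solutions of quasilinear elliptic equations in a ball,
\emph{J. Differential Equations} 138 (1997), 351--379.
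\bibitem{fls} B. Franchi, E. Lanconelli and J. Serrin, Existence and
uniqueness of nonnegative solutions of quasilinear equations in $\R^n$,
\emph{Adv. Math.} 118 (1996), 177--243.
\bibitem{gjl} Y. Guo, W. Ji and Y. Luo, Uniqueness of bound states for
double-power scalar field equations, arXiv:2610.15232.
\bibitem{har} P. Hartman, \emph{Ordinary Differential Equations}, Wiley,
New York, 1964.
\bibitem{kw} M. K. Kwong, Uniqueness of positive solutions of
$\Delta u-u+u^p=0$ in $\R^n$, \emph{Arch. Rational Mech. Anal.} 105
(1989), 243--266.
\bibitem{ln} Y. Li and W.-M. Ni, Radial symmetry of positive solutions of
nonlinear elliptic equations in $\R^n$, \emph{Comm. Partial Differential
Equations} 18 (1993), 1043--1054.
\bibitem{lsz} T. Liu, X. Sun and W. Zou, Uniqueness of bound states to the
logarithmic Schr\"odinger equation, arXiv:2606.19077.
\bibitem{luo} H. Luo, Uniqueness and nondegeneracy of ground states for
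the pure-power Born--Infeld equation, arXiv:2611.13735. Also listed as:
Uniqueness and nondegeneracy of positive finite-energy solutions to the
pure-power Born--Infeld equation.
\bibitem{mtw} K. McLeod, W. C. Troy and F. B. Weissler, Radial solutions
of $\Delta u+f(u)=0$ with prescribed numbers of zeros,
\emph{J. Differential Equations} 83 (1990), 368--378.
\bibitem{mp} J. Mederski and A. Pomponio, Born--Infeld problem with
general nonlinearity, \emph{J. Differential Equations} 370 (2023),
470--493.
\bibitem{mz} J. Mederski and X. Zeng, Normalized ground state solutions to
the nonlinear Born--Infeld problem, arXiv:2611.18361.
\bibitem{pels} L. A. Peletier and J. Serrin, Uniqueness of positive
solutions of semilinear equations in $\R^n$, \emph{Arch. Rational Mech.
Anal.} 81 (1983), 181--197.
\bibitem{pw} A. Pomponio and T. Watanabe, Some quasilinear elliptic
equations involving multiple $p$-Laplacians, arXiv:1612.04533.
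\bibitem{ps} P. Pucci and J. Serrin, Uniqueness of ground states for
quasilinear elliptic operators, \emph{Indiana Univ. Math. J.} 47 (1998),
501--528.
\bibitem{pzz} P. Pucci, J. Zhang and X. Zhong, Uniqueness of radial
solutions for $m$-Laplacian equations in low dimensions,
arXiv:2511.16129.
\bibitem{st} J. Serrin and M. Tang, Uniqueness of ground states for
quasilinear elliptic equations, \emph{Indiana Univ. Math. J.} 49 (2000),
897--923.
\bibitem{tang} M. Tang, Uniqueness of bound states to
$\Delta u-u+|u|^{p-1}u=0$ in $\R^n$, $n\ge3$, arXiv:2409.06915.
\end{thebibliography}

\end{document}
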